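\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A direct proof that open subgroups of free topological groups are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fgx}{F_{G}(X,\ast)}
\newcommand{\fmx}{F_{M}(X)}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Brazas used semicovering spaces to show that the open subgroups of the free Graev topological group on an arbitrary space are again free Graev topological groups. We give a short, self-contained proof that uses only Schreier's generators and the axioms for neighborhoods of the identity. The point is that a homomorphism defined on an open subgroup is continuous as soon as it is continuous on the Schreier generators. The corresponding theorem for free Markov topological groups follows.
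\end{abstract}

\section{Introduction}

Schreier \cite{Schreier} proved that a subgroup of a free group is free by writing down a basis in terms of well-chosen coset representatives. In a free topological group, even a closed subgroup may fail to be topologically free \cite{Brown75,Graev,HuntMorris}. Open subgroups behave better, and our aim is to give an elementary proof of the following theorem of Brazas \cite{Brazas}.

\begin{theorem}\label{main}
Let $(X,\ast)$ be any based space and let $H$ be an open subgroup of the free Graev topological group $\fgx$. Then $H$ is the free Graev topological group on a subspace $B\subseteq H$ based at the identity.
\end{theorem}

Free topological groups were introduced by Markov \cite{Markov}, and their based version by Graev \cite{Graev}; see \cite{AT} for the general theory. Explicit descriptions of their topology are complicated, and we use none of them. As in \cite{Brazas}, no separation axioms are imposed on spaces or groups.

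For Hausdorff $k_{\omega}$-spaces, the theorem goes back to the work of Brown and Hardy \cite{BH} and Nickolas \cite{Nickolas} on subgroups with a continuous Schreier transversal. Morris and Pestov \cite{MP} proved the abelian analogue for completely regular spaces. The only earlier proof of Theorem \ref{main} for all spaces that we know of is the one in \cite{Brazas}. It realizes $X$ as a space of path components \cite{Harris}, computes the topologized fundamental groupoid of a graph whose edges form a space, applies the classification of semicoverings \cite{Brazsemi}, and shows that a semicovering of such a graph is a graph of the same kind.

We replace all of these steps by one lemma. Let $B$ be the set of Schreier generators of $H$. By Schreier's theorem, a based map from $B$ to a topological group $G$ extends to a homomorphism $\phi:H\to G$, and the only question is whether $\phi$ is continuous. The conjugates of the sets $\phi^{-1}(U)$, for $U$ a neighborhood of the identity of $G$, generate the identity neighborhoods of a group topology on the whole free group. A one-line identity shows that $X$ maps continuously into this topology. It is therefore coarser than the free topology, and so $\phi$ is continuous.

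The algebraic part of the argument is not new. We include it for completeness, using Steinberg's proof by group actions \cite{Steinberg}. That proof is a simplification of the wreath product argument of Ribes and Steinberg \cite{RS}, which also covers open subgroups of free profinite groups. Intersecting conjugates is familiar from the profinite setting too, where one passes to the normal core of a subgroup of finite index \cite[Chapter 3]{RZ}. Our contribution is the continuity argument of Lemma \ref{continuity}, which needs neither compactness nor finite index.

Section \ref{sectionftg} contains the definitions and deduces the Markov form of the theorem from Theorem \ref{main}. Section \ref{sectionschreier} proves Schreier's theorem. Section \ref{sectionproof} proves the continuity lemma and then Theorem \ref{main}.

\section{Free topological groups}\label{sectionftg}

A \emph{map} is a continuous function, whereas a homomorphism is not assumed to be continuous. Neighborhoods need not be open. Every group is based at its identity element $1$.

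\begin{definition}\label{deffree}
The \emph{free Graev topological group} on a based space $(X,\ast)$ is a topological group $\fgx$ with a based map $\sigma:X\to\fgx$ such that each based map from $X$ to a topological group $G$ equals $\phi\sigma$ for exactly one continuous homomorphism $\phi:\fgx\to G$. Omitting the basepoints gives the definition of the \emph{free Markov topological group} $\fmx$.
\end{definition}

We recall the standard construction. Let $F$ be the abstract free group on $X\setminus\{\ast\}$, and regard $X$ as a subset of $F$ by setting $\ast=1$. The space $X$ always keeps its given topology. Call a group topology on $F$ \emph{admissible} if it makes the inclusion $X\to F$ continuous.

\begin{lemma}\label{finest}
There is a finest admissible topology on $F$, and $F$ with this topology is $\fgx$.
\end{lemma}

\begin{proof}
The indiscrete topology is admissible, and the supremum of all admissible topologies is again an admissible group topology. A based map $X\to G$ extends to a unique homomorphism $F\to G$. The topology pulled back from $G$ along this homomorphism is admissible, so the homomorphism is continuous for the supremum.
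\end{proof}

The rest of this section is not needed for Theorem \ref{main}. The next lemma and the substitution in its proof are due to Graev \cite{Graev}; they were extended to arbitrary spaces in \cite{Brazas}.

\begin{lemma}\label{graev}
The group $\fgx$ is isomorphic to the free Markov topological group on a non-empty space if and only if it is disconnected.
\end{lemma}

\begin{proof}
If $Z\neq\emptyset$, then sending all of $Z$ to a generator of the discrete group $\mathbb{Z}$ gives a continuous surjection $F_M(Z)\to\mathbb{Z}$. Hence $F_M(Z)$ is disconnected.

Suppose $\fgx$ is disconnected. Then $X$ is disconnected, since otherwise the identity component would be a subgroup containing all the generators. Partition $X$ into open sets $X_0\ni\ast$ and $X_1\ni e$, and let $Z$ be the quotient of $X$ that identifies $\ast$ with $e$. A map from $Z$ to a topological group $G$ is the same as a map $k:X\to G$ with $k(\ast)=k(e)$. These correspond bijectively to the based maps $f:X\to G$ by the rule
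\[
k(x)=f(x)f(e)\quad(x\in X_0),\qquad k(x)=f(x)\quad(x\in X_1);
\]
the inverse rule multiplies $k|_{X_0}$ on the right by $k(e)^{-1}$. The bijection is natural in $G$, so $\fgx$ and $F_M(Z)$ represent the same functor and are isomorphic.
\end{proof}

By Definition \ref{deffree}, $\fmx$ is the free Graev topological group on $X$ with an isolated basepoint added. Theorem \ref{main} and Lemma \ref{graev} therefore give the second subgroup theorem of \cite{Brazas}.

\begin{theorem}\label{markov}
Let $X$ be any space and let $H$ be an open subgroup of $\fmx$. Then $H\cong F_M(Z)$ for some non-empty space $Z$ exactly when $H$ is disconnected.
\end{theorem}

\section{Schreier generators}\label{sectionschreier}

No topology is involved in this section. Let $H$ be any subgroup of $F$.

\begin{definition}\label{defgenerators}
A \emph{transversal} for $H$ is a set $S\subseteq F$ that contains $1$ and meets each coset $Hg$ in exactly one element, written $\ov{g}$. The \emph{Schreier generators} determined by $S$ are the elements
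\[
b(s,x)=sx\,(\ov{sx})^{-1}\in H\qquad(s\in S,\ x\in X).
\]
We write $B$ for the set of all of them. It contains $1=b(s,\ast)$.
\end{definition}

\begin{lemma}[Schreier]\label{schreier}
The transversal $S$ can be chosen so that every function $f$ from $B$ to a group $G$ with $f(1)=1$ extends to a unique homomorphism $\phi:H\to G$.
\end{lemma}

\begin{proof}
Well-order the letters $x^{\pm1}$, $x\in X\setminus\{\ast\}$, and then well-order the words in these letters, first by length and then lexicographically. Let $S$ consist of the least word in each coset. A prefix $u$ of a word $uv\in S$ again lies in $S$, because $u'<u$ and $Hu'=Hu$ would give $u'v<uv$ and $Hu'v=Huv$.

\emph{Uniqueness.} Let $K\subseteq H$ be the subgroup generated by $B$. For $s\in S$ and $x\in X$ we have $sx=b(s,x)\,\ov{sx}$ and $sx^{-1}=b(t,x)^{-1}t$, where $t=\ov{sx^{-1}}$. Thus $KS$ is stable under right multiplication by letters, and so $KS=F$. Since $H\cap S=\{1\}$, it follows that $K=H$.

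\emph{Existence} (following \cite{Steinberg}). For $x\in X$, the function $s\mapsto\ov{sx}$ permutes $S$, so
\[
(a,s)\cdot x=\bigl(a\,f(b(s,x)),\ \ov{sx}\bigr)
\]
defines a permutation of $G\times S$. It is the identity when $x=\ast$. As $F$ is free, we obtain a right action of $F$ on $G\times S$. This action commutes with left multiplication by $G$ in the first coordinate, and the second coordinate of $(a,s)\cdot g$ is $\ov{sg}$. Hence the formula
\[
(a,1)\cdot h=(a\,\phi(h),1)\qquad(a\in G,\ h\in H)
\]
defines a homomorphism $\phi:H\to G$.

If $s$ and $sx$ both lie in $S$, then $b(s,x)=1$, so $x$ carries $(a,s)$ to $(a,sx)$ and $x^{-1}$ carries it back. Since $S$ is closed under prefixes, induction on length gives $(a,1)\cdot s=(a,s)$ for all $s\in S$. Now take any $s\in S$ and $x\in X$, and let both sides of $b(s,x)\,\ov{sx}=sx$ act on $(1,1)$. The result is
\[
\bigl(\phi(b(s,x)),\ \ov{sx}\bigr)=\bigl(f(b(s,x)),\ \ov{sx}\bigr),
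\]
so $\phi$ extends $f$.
\end{proof}

\section{Conjugate neighborhoods and a proof of Theorem \ref{main}}\label{sectionproof}

We use the usual description of group topologies \cite[Chapter III, \S1.2, Proposition 1]{Bourbaki}. A filter $\mathcal{N}$ on a group is the neighborhood filter of $1$ for a group topology provided that, for each $N\in\mathcal{N}$,
\begin{enumerate}
\item $MM\subseteq N$ for some $M\in\mathcal{N}$,
\item $N^{-1}\in\mathcal{N}$,
\item every conjugate of $N$ belongs to $\mathcal{N}$.
\end{enumerate}
The neighborhoods of an element $y$ are then the sets $Ny$ with $N\in\mathcal{N}$. Each condition passes to finite intersections and to supersets, so it is enough to check them on sets that generate $\mathcal{N}$.

\subsection{Continuity is detected on Schreier generators}

From now on $F=\fgx$ carries its finest admissible topology, and $H$ and $B$ carry the subspace topology.

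\begin{lemma}\label{continuity}
Let $H$ be an open subgroup of $F$ and let $B$ be the set of Schreier generators determined by a transversal $S$. If $G$ is a topological group and $\phi:H\to G$ is a homomorphism whose restriction to $B$ is continuous, then $\phi$ is continuous.
\end{lemma}

\begin{proof}
The cosets of $H$ are open, so for each $s\in S$ the function $x\mapsto\ov{sx}$ is locally constant on $X$. Hence $x\mapsto b(s,x)$ is a map $X\to B$, and $x\mapsto\phi(b(s,x))$ is a map $X\to G$.

For $g\in F$ and a neighborhood $U$ of $1$ in $G$, put
\[
N(g,U)=g^{-1}\phi^{-1}(U)\,g\subseteq F.
\]
These sets contain $1$ and satisfy
\begin{gather*}
N(g,V)N(g,V)\subseteq N(g,U)\quad\text{if }VV\subseteq U,\\
N(g,U)^{-1}=N(g,U^{-1}),\qquad w^{-1}N(g,U)\,w=N(gw,U)\quad(w\in F).
\end{gather*}
They therefore generate the neighborhood filter of $1$ for a group topology $\mathcal{T}$ on $F$.

We claim that $\mathcal{T}$ is admissible. Given $y\in X$ and a set $N(g,U)$, we must show that $xy^{-1}\in N(g,U)$ for all $x$ in some neighborhood of $y$ in $X$. Write $g=hs$ with $h\in H$ and $s\in S$. On the open neighborhood of $y$ where $\ov{sx}=\ov{sy}$, we have
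\[
g\,xy^{-1}g^{-1}=h\,b(s,x)\,b(s,y)^{-1}h^{-1}.
\]
All four factors on the right lie in $H$. The image of their product under $\phi$ is
\[
\phi(h)\,\phi(b(s,x))\,\phi(b(s,y))^{-1}\phi(h)^{-1},
\]
which is continuous in $x$ and equals $1$ at $x=y$. It thus lies in $U$ for all $x$ near $y$, which proves the claim.

By Lemma \ref{finest}, the topology of $F$ is finer than $\mathcal{T}$. In particular, each set $\phi^{-1}(U)=N(1,U)$ is a neighborhood of $1$ in $F$, and so $\phi$ is continuous.
\end{proof}

\begin{remark}
It matters that only finitely many conjugates are intersected at a time, because the normal core of $H$ need not be open. For example, let $X$ consist of a sequence of distinct points $x_1,x_2,\dots$ of the real line together with its limit $\ast\neq x_n$. Give the symmetric group on $\{1,2,\dots\}$ the topology of pointwise convergence. Sending $x_n$ to the transposition $(n\ \ n{+}1)$ defines a based map from $X$ to this group, and hence a transitive action of $F$ with open point stabilizers. The core of a stabilizer is the kernel of the action. It contains no $x_n$, although $x_n\to 1$ in $F$, so it is not open.
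\end{remark}

\subsection{A proof of Theorem \ref{main}}

\begin{proof}
Let $H$ be an open subgroup of $\fgx$. Choose $S$ as in Lemma \ref{schreier} and let $B\subseteq H$ be the subspace of Schreier generators. A based map from $(B,1)$ to a topological group $G$ extends to a unique homomorphism $H\to G$ by Lemma \ref{schreier}, and this homomorphism is continuous by Lemma \ref{continuity}. The inclusion $B\to H$ thus has the universal property of Definition \ref{deffree}, and $H\cong F_G(B,1)$.
\end{proof}

\end{document}
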